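\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{construction}[definition]{Construction}
\newtheorem{situation}[definition]{Situation}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\tU{\widetilde{U}}
\def\tW{\widetilde{W}}
\def\pto{\xrightarrow{+}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
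\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[Normal bundles in characteristic 2]{The stability conjecture for normal bundles fails in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun, Larson, and Vogt conjectured that a general Brill--Noether curve of degree $d$ and genus $g\ge2$ in $\bP^r$ has stable normal bundle for all but finitely many $(d,g,r)$. We disprove the conjecture in characteristic 2, where there are two infinite families of counterexamples of genus 2. We also prove a stability theorem in this characteristic. For $g=2$ and $r\ge9$, it applies in every degree above those of the counterexamples.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Normal bundles of Brill--Noether curves}

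Fix an algebraically closed field $\bK$ and an integer $r\ge3$. When
\[
\rho(d,g,r):=g-(r+1)(g-d+r)\ge0,
\]
exactly one component of the space of smooth, non-degenerate curves of degree $d$ and genus $g$ in $\bP^r$ dominates $M_g$. Its members are the \emph{Brill--Noether curves}. This paper concerns the following question.

\begin{question}\label{q:main}
Let $C\subset\bP^r$ be a general Brill--Noether curve of degree $d$ and genus $g\ge2$, and let $N_C$ be its normal bundle.
\begin{enumerate}
\item[(a)] Is $N_C$ stable?
\item[(b)] If it is not, what is its Harder--Narasimhan filtration?
\end{enumerate}
\end{question}

We call $(d,g,r)$ stable, semistable, or unstable according as $N_C$ is. It is convenient to work with the twist $N_C(-1)$, which has rank $r-1$ and slope
\begin{equation}\label{eq:slope}
\mu(N_C(-1))=\frac{2(d+g-1)}{r-1}.
\end{equation}
The expected answer to Question \ref{q:main}(a) is as follows.

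\begin{conjecture}[{\cite[Conjecture 1.1]{clv}}]\label{conj}
Only finitely many triples $(d,g,r)$ with $g\ge2$ and $\rho(d,g,r)\ge0$ fail to be stable.
\end{conjecture}

The conjecture is stated in \cite{clv} with no restriction on $\charac(\bK)$, and is studied in every characteristic in \cite{cs}. See \cite{survey} for a survey.

\subsection{Earlier work}

The conjecture holds in each fixed projective space.

\begin{theorem}[\cite{cs}]\label{thm:cs}
In any characteristic, and for any fixed $r$, only finitely many Brill--Noether triples $(d,g,r)$ with $g\ge2$ fail to be stable.
\end{theorem}

The exceptions are listed for $r=3$ in \cite{clv}, and for $r=4$ in \cite{cjl}. General canonical curves of genus at least 7 have semistable normal bundle \cite{canonical}. In characteristic 0, Du--Sun \cite{ds} prove stability for complete linear series of large degree, and Liu has settled semistability in genus 2.

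\begin{theorem}[\cite{liu}]\label{thm:liu}
Suppose that $\charac(\bK)=0$ and $d\ge r+2$. Then, $(d,2,r)$ is semistable unless $d=r+2$ and $r\le6$.
\end{theorem}

In characteristic 2, the bundle $N_C(-1)$ descends along Frobenius, and this imposes a parity condition on the normal bundles of rational curves \cite{clv,lv}. In positive genus, the descent has no effect on interpolation. Indeed, Larson--Vogt \cite[Theorem 1.4]{lv}, extending \cite{aly}, show that for $g\ge1$, the bundle $N_C$ satisfies interpolation except in the five cases
\begin{equation}\label{eq:five}
(d,g,r)=(5,2,3),\ (6,4,3),\ (6,2,4),\ (7,2,5),\ (10,6,5),
\end{equation}
whatever the characteristic. Outside of this list, it follows that $(d,g,r)$ is semistable whenever \eqref{eq:slope} is an integer, see \cite[\S2]{cs}.

\subsection{An obstruction to stability}

Our first result is that the descent does obstruct stability, in every $\bP^r$ with $r\ge4$.

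\begin{theorem}\label{thm:obstruction}
Suppose that $\charac(\bK)=2$. Let $C\subset\bP^r$ be any smooth, non-degenerate curve of genus 2 and degree $d\le2r-2$. Then, there is a non-zero map
\begin{equation}\label{eq:map}
N_C(-1)\to\omega_C^{\otimes2}.
\end{equation}
\end{theorem}

The target of \eqref{eq:map} has degree 4. The slope of the source is $4+\frac{2}{r-1}$ when $d=2r-2$, and is 4 when $d=2r-3$. Since $\rho(d,2,r)\ge0$ exactly when $d\ge r+2$, we obtain the following.

\begin{corollary}\label{cor:false}
Suppose that $\charac(\bK)=2$. Then, $(2r-2,2,r)$ is unstable for all $r\ge4$, and $(2r-3,2,r)$ is not stable for any $r\ge5$. In particular, Conjecture \ref{conj} is false, even with ``stable'' weakened to ``semistable.''
\end{corollary}

By Theorem \ref{thm:liu}, the triples $(2r-2,2,r)$ with $r\ge5$ are semistable in characteristic 0. Corollary \ref{cor:false} has a counterpart for restricted tangent bundles: Farkas--Larson \cite{fl} show that $T_{\bP^r}|_C$ is strictly semistable when $(d,g)=(2r,2)$, and is stable in all other cases with $g\ge2$. That exception, however, does not depend on the characteristic.

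\subsection{Stability in higher degree}

We next show that stability returns as soon as the obstruction disappears. The argument works in any genus.

\begin{theorem}\label{thm:stable}
Suppose that $\charac(\bK)=2$, that $g\ge2$, and that $r\ge3g$. If
\[
d\ge\max(2r+1-g,\ r+4g-1),
\]
then $(d,g,r)$ is stable.
\end{theorem}

This threshold is less than $7r/3$. For $r\ge 3g$, the main stability theorem of \cite{cs} requires $d\ge3r+3$, though it is valid in all characteristics. In genus 2, we obtain an answer to both parts of Question \ref{q:main} for $r\ge 9$ and all slopes \eqref{eq:slope} at least 4.

\begin{theorem}\label{thm:genus2}
Suppose that $\charac(\bK)=2$ and $r\ge9$. Let $C\subset\bP^r$ be a general curve of genus 2 and degree $d$.
\begin{enumerate}
\item[(a)] If $d=2r-3$, then $N_C$ is strictly semistable.
\item[(b)] If $d=2r-2$, then \eqref{eq:map} is surjective and its kernel is stable. This gives the Harder--Narasimhan filtration of $N_C(-1)$, whose slopes are $4+\frac2{r-2}$ and $4$.
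\item[(c)] If $d\ge2r-1$, then $N_C$ is stable.
\end{enumerate}
\end{theorem}

We do not decide whether the two families of Corollary \ref{cor:false} contain all but finitely many of the exceptions in characteristic 2. We also make no claim about Conjecture \ref{conj} in other characteristics.

\subsection{Methods}

Let $F\colon C\to X$ be the relative Frobenius, and let $(L,V)$ be the linear series embedding $C$. Then, $N_C^\vee(1)$ is the pullback of the kernel of $V\otimes\cO_X\to F_*L$. Theorem \ref{thm:obstruction} is a count of sections on $X$. The corresponding count on $C$ would only apply when $d\le 3r/2$.

For Theorem \ref{thm:stable}, we move $V$ until it generates a sum of two line bundles inside $F_*L$. The limit of the kernels is then modified at many points, in directions that we are free to choose. We analyze these modifications on an irreducible nodal curve of geometric genus 1. The normalization gives semistability, and the gluing at one node gives stability. Gluing is used in a similar way in \cite{clv,fl,ran}, and elliptic curves are the base case in \cite{cs}.

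\subsection{Plan of paper}

We collect background in \S\ref{sec:prelim} and prove Theorem \ref{thm:obstruction} in \S\ref{sec:obstruction}. In \S\ref{sec:specialization}, we specialize $N_C(-1)$ to the pullback of an explicit bundle, whose stability is the subject of \S\ref{sec:modifications}. Theorems \ref{thm:stable} and \ref{thm:genus2} are deduced in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

From now on, $\charac(\bK)=2$.

\subsection{Frobenius descent}

\begin{notation}
Let $C$ be a smooth projective curve of genus $g$. We write $F\colon C\to X$ for the relative Frobenius, which is finite and flat of degree 2. For a vector bundle $E$ on any $\bK$-scheme, we write $E^{(2)}=\Fr^*E$ for its pullback under the absolute Frobenius.
\end{notation}

The absolute Frobenius of $X$ is the composition of $F$ with an isomorphism of schemes $X\to C$. Hence, for a bundle $E$ on $X$, subbundles of $F^*E$ correspond to subbundles of $E^{(2)}$ of the same rank and degree. Note also that $C$ is general if and only if $X$ is.

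If $L$ is a line bundle of degree $d$ on $C$, then $F_*L$ has rank 2 and the same cohomology as $L$. Its degree is therefore $d+g-1$. We include a proof of the following known fact, see \cite{clv} and \cite[\S2.2]{lv}.

\begin{lemma}\label{lem:descent}
Let $C\subset\bP^r$ be embedded by $V\subset H^0(L)$. Then, $V\otimes\cO_X\to F_*L$ is surjective, and its kernel $M_V$ satisfies $F^*M_V^\vee\cong N_C(-1)$.
\end{lemma}

\begin{proof}
If $z$ is a local coordinate, then $z^2-z'^2=(z-z')^2$. Thus, $C\times_XC\subset C\times C$ is the first infinitesimal neighborhood of the diagonal. By flat base change, $F^*F_*L$ is the bundle of principal parts $\cP^1(L)$, and our map pulls back to the jet map $V\otimes\cO_C\to\cP^1(L)$. The latter is surjective with kernel $N_C^\vee(1)$. We conclude because $F$ is faithfully flat.
\end{proof}

\subsection{Modifications and kernel bundles}

Let $E$ be a vector bundle on a curve, let $x$ be a smooth point, and let $v\in E|_x$ be non-zero. The \emph{positive modification} $E[x\pto v]$ is the sheaf of sections of $E(x)$ whose polar part at $x$ is a multiple of $v$. Its degree is $\deg(E)+1$, and its dual is the kernel of $v\colon E^\vee\to\cO_x$.

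A line bundle $B$ of degree at least $2g$ on an integral nodal curve of arithmetic genus $g$ is non-special and globally generated. We write
\[
T_B:=\ker\bigl(H^0(B)\otimes\cO\to B\bigr)^\vee .
\]
If $\deg(B)=2g$, then $T_B$ has rank $g$ and slope 2. If $A=B(y_1+\cdots+y_m)$ for distinct smooth points $y_j$, then the snake lemma gives the standard exact sequence (cf.\ \cite{el})
\begin{equation}\label{eq:pointing}
0\to\bigoplus_{j=1}^m\cO(y_j)\to T_A\to T_B\to0.
\end{equation}

\subsection{Stability in families}

Consider an irreducible family of vector bundles on smooth curves. By properness of the relative Quot scheme, an upper bound for the degrees of the rank $k$ subbundles of one member also holds for the general member. For nodal curves, we use the following special case of \cite[Proposition 2.3]{clv}.

\begin{lemma}\label{lem:nodal}
Let $E$ be a vector bundle on an irreducible nodal curve $X_0$. Let $\nu\colon Y\to X_0$ be the normalization, and let $p,q\in Y$ be the preimages of a node. Assume that
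\begin{enumerate}
\item[(i)] $\nu^*E$ is semistable, and
\item[(ii)] no subbundle $0\ne S\subsetneq\nu^*E$ of slope $\mu(E)$ has $S|_p=S|_q$ under the gluing.
\end{enumerate}
Then, the general fiber of any one-parameter smoothing of $(X_0,E)$ is stable.
\end{lemma}

\section{Obstructions to stability}\label{sec:obstruction}

\subsection{The destabilizing quotient}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $(L,V)$ be the linear series embedding $C$. We have $F^*\omega_X\cong\omega_C^{\otimes2}$. By the projection formula,
\[
H^0(X,M_V\otimes\omega_X)=\ker\bigl(V\otimes H^0(X,\omega_X)\to H^0(C,L\otimes\omega_C^{\otimes2})\bigr).
\]
The source has dimension $2r+2$, and the target has dimension $d+3$ by Riemann--Roch. Therefore,
\[
h^0(M_V\otimes\omega_X)\ge2r-1-d\ge1.
\]
We obtain a non-zero map $M_V^\vee\to\omega_X$. By Lemma \ref{lem:descent}, its pullback is a non-zero map \eqref{eq:map}.
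\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
The image of \eqref{eq:map} is a quotient line bundle of $N_C(-1)$ of degree at most 4. Compare with \eqref{eq:slope}.
\end{proof}

\subsection{Inseparable projections}

\begin{remark}
The obstruction can be seen directly. Let $\alpha,\beta$ be a basis of $H^0(\omega_C)$. We have $h^0(L\otimes\omega_C^{-2})\ge d-5$, and $V$ has codimension $d-r-2$ in $H^0(L)$. If $d\le2r-2$, then $d-5>2(d-r-2)$, so there is a non-zero $\tau\in H^0(L\otimes\omega_C^{-2})$ with
\[
\tau\alpha^2,\ \tau\beta^2\in V.
\]
In characteristic 2, these two sections span all of the sections $\tau(a\alpha+b\beta)^2$. Hence, projection from some $\bP^{r-2}\subset\bP^r$ restricts to an inseparable map $C\to\bP^1$ of degree 4, and every tangent line of $C$ meets this $\bP^{r-2}$. The differential of the projection gives \eqref{eq:map}. In other characteristics, one would also need $\tau\alpha\beta\in V$.
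\end{remark}

\section{Specializing the linear series}\label{sec:specialization}

\subsection{The model bundles}

\begin{construction}\label{construction}
Let $g\ge2$ and $b,c,u\ge1$. Let $X$ be a general curve of genus $g$, with general line bundles $B_1,\ldots,B_b$ of degree $2g$ and general points $y_1,z_1,\ldots,y_c,z_c,x_1,\ldots,x_u$. Put
\[
U=\bigoplus_{i=1}^bT_{B_i}\oplus\bigoplus_{j=1}^c\cO_X(y_j+z_j),
\qquad
W_{b,c,u}=U[x_1\pto v_1]\cdots[x_u\pto v_u],
\]
where the $v_i\in U|_{x_i}$ are general. Then, $W_{b,c,u}$ has rank $n=bg+c$ and degree $2n+u$.
\end{construction}

\begin{situation}\label{situation}
Suppose that $g\ge2$, that $r\ge3g$, and that $d\ge\max(2r-g,\,r+4g-1)$. Write
\[
n=r-1,\qquad c=n-2g\ge1,\qquad u=d+g+1-2r\ge1,
\]
so that $d+g-1=2n+u$.
\end{situation}

\begin{proposition}\label{prop:specialization}
In Situation \ref{situation}, any upper bound for the degrees of the rank $k$ subbundles of $W_{2,c,u}^{(2)}$ also holds for $N_C(-1)$, where $C\subset\bP^r$ is a general Brill--Noether curve of degree $d$ and genus $g$.
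\end{proposition}

The rest of this section is devoted to the proof.

\subsection{A split subsheaf of $F_*L$}

Write $n=n_1+n_2$ with $n_2-n_1\in\{g-1,g\}$. Because $n\ge3g-1$, we have
\[
g\le n_1\le n_2\le\frac{n+g}{2}.
\]
Let $X$, $B_1$, $B_2$, and $y_1,\ldots,y_c$ be general, as in Construction \ref{construction}. Write $y_1+\cdots+y_c=D_1+D_2$, where $D_i$ is effective of degree $n_i-g$, and put $A_i=B_i(D_i)$. Then, $A_i$ is non-special of degree $n_i+g$, and $h^0(A_i)=n_i+1$.

\begin{lemma}\label{lem:subsheaf}
Let $Z\subset X$ be a general effective divisor of degree $c+u$. Then, there is a line bundle $L$ of degree $d$ on $C$, and an exact sequence
\begin{equation}\label{eq:subsheaf}
0\to A_1\oplus A_2\to F_*L\to\cO_Z\to0.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in C$, we have $\det F_*(L(p))\cong(\det F_*L)(F(p))$. Hence, the morphism
\[
\Pic^d(C)\to\Pic^{d+g-1}(X),\qquad L\mapsto\det F_*L
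\]
is surjective. Moreover, $\deg(Z)=d-r-g\ge g$, so $\cO_X(Z)$ is a general line bundle. We may therefore choose $L$ with
\[
\det F_*L\cong A_1\otimes A_2(Z),
\]
and $L$ is general once $A_1,A_2$ are fixed.

The line bundle $L\otimes F^*A_2^{-1}$ is then general, of degree
\[
d-2(n_2+g)\ge d-n-3g\ge g.
\]
It thus has a section with only simple zeros. By adjunction, this section defines a map $A_2\to F_*L$. The fiber of $F_*L$ at $F(p)$ is $L|_{2p}$, so this map vanishes nowhere, and we have
\[
0\to A_2\to F_*L\to A_1(Z)\to0.
\]
Finally, $A_2\otimes A_1^{-1}$ is general of degree at least $g-1$, so $\Ext^1(A_1,A_2)=0$. The inclusion $A_1\to A_1(Z)$ therefore lifts to $F_*L$, which gives \eqref{eq:subsheaf}.
\end{proof}

Because the $A_i$ are non-special, \eqref{eq:subsheaf} shows that $L$ is non-special, and that the map $H^0(F_*L)\to H^0(\cO_Z)$ is surjective.

\subsection{The limit of the kernels}

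\begin{lemma}\label{lem:limit}
Let $Z$ and $L$ be as in Lemma \ref{lem:subsheaf}. For each $z\in Z$, let $v_z$ be any non-zero vector in $(T_{A_1}\oplus T_{A_2})|_z$. Let $W'$ be obtained from $T_{A_1}\oplus T_{A_2}$ by the modifications $[z\pto v_z]$. Then, $W'$ is a specialization of bundles $M_V^\vee$, where $V\subset H^0(L)$ has dimension $r+1$ and generates $F_*L$, and $M_V=\ker(V\otimes\cO_X\to F_*L)$.
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $V_0=H^0(A_1)\oplus H^0(A_2)$ in $H^0(F_*L)$. We have $\dim V_0=r+1$. The evaluation map $V_0\otimes\cO_X\to F_*L$ has image $A_1\oplus A_2$ and kernel $M_0=(T_{A_1}\oplus T_{A_2})^\vee$.

Each $v_z$ is a linear form on $M_0|_z\subset V_0$. Extend these forms to $V_0$, and lift the resulting map $V_0\to H^0(\cO_Z)$ to a map $\psi\colon V_0\to H^0(F_*L)$. Let $\Delta$ be the spectrum of $\bK[t]_{(t)}$, and let $\cM$ be the kernel of
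\[
\iota+t\psi\colon V_0\otimes\cO_{X\times\Delta}\to F_*L\boxtimes\cO_\Delta .
\]
The image is torsion-free of rank 2, and in particular flat over $\Delta$. Hence, the special fiber $\cM_0$ is a subsheaf of $V_0\otimes\cO_X$, and $\cM$ is a vector bundle of rank $n$.

If $m_0+tm_1+\cdots$ is a local section of $\cM$, then $\iota(m_0)=0$ and $\psi(m_0)=-\iota(m_1)$. The second equation shows that $\psi(m_0)$ maps to zero in $\cO_Z$. Therefore,
\[
\cM_0\subset\ker(M_0\to\cO_Z)=W'^\vee .
\]
The right-hand side has degree $-\deg(F_*L)$. On the generic fiber, we see that $\cM$ has degree at least $-\deg(F_*L)$, with equality only if $\iota+t\psi$ is surjective there. It follows that $\cM_0=W'^\vee$, and that $V=(\iota+t\psi)(V_0)$ generates $F_*L$ for general $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:specialization}]
Take $Z=z_1+\cdots+z_c+x_1+\cdots+x_u$, and take the $v_z$ of Lemma \ref{lem:limit} to be general. Scaling the extension classes \eqref{eq:pointing} to zero specializes $T_{A_1}\oplus T_{A_2}$ to
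\[
T_{B_1}\oplus T_{B_2}\oplus\bigoplus_{j=1}^c\cO_X(y_j).
\]
Specialize $v_{z_j}$ into the fiber of $\cO_X(y_j)$, and keep the $v_{x_i}$ general. This specializes $W'$ to $W_{2,c,u}$.

By Lemma \ref{lem:limit}, a bound for $W_{2,c,u}^{(2)}$ thus holds for $F^*M_V^\vee$, for some triple $(C,L,V)$ in which $L$ is non-special and $V$ generates $F_*L$. Such triples form an irreducible family, namely an open subset of a Grassmannian bundle over the non-special locus of the universal Picard stack. Its general member is a general Brill--Noether curve, so we conclude by Lemma \ref{lem:descent}.
\end{proof}

\section{Stability of general modifications}\label{sec:modifications}

\subsection{Elliptic curves}

Let $Y$ be an elliptic curve. We use two facts about vector bundles on $Y$.
\begin{itemize}
\item The stack of bundles of rank $n$ and degree $e$ is smooth and irreducible. Its general member is a direct sum of $\gcd(n,e)$ stable bundles of slope $e/n$, each of coprime rank and degree, with general determinants \cite{atiyah}.
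\item If $E$ is semistable, then so is $E^{(2)}$ \cite[Theorem 2.1]{mr}.
\end{itemize}

\begin{lemma}\label{lem:general_elliptic}
Let $E$ be a general bundle of given rank and degree on $Y$. Then, $E^{(2)}$ is semistable, and has only finitely many subbundles of slope $\mu(E^{(2)})$.
\end{lemma}

\begin{proof}
Write $E=\bigoplus_aE_a$, where each $E_a$ is stable of coprime rank $m$ and degree $e$. Each $E_a^{(2)}$ is semistable of rank $m$ and degree $2e$, so it has at most two Jordan--H\"older factors. We may twist the $E_a$ independently by general line bundles of degree 0, so no two of the $E_a^{(2)}$ have a factor in common. A subbundle of $E^{(2)}$ of the same slope is therefore a direct sum of such subbundles of the $E_a^{(2)}$.

There are finitely many of the latter unless $E_a^{(2)}\cong R\oplus R$, with $R$ stable of rank $m/2$ and degree $e$. Suppose that this is the case. The bundle $\Fr_*R$ has rank $m$ and degree $e$. It is semistable, because a semistable subbundle $P$ of slope greater than $e/m$ would give a non-zero map $P^{(2)}\to R$ with $\mu(P^{(2)})>\mu(R)$. Hence, $\Fr_*R$ and $E_a$ are stable of the same slope, and
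\[
\dim\Hom(E_a^{(2)},R)=\dim\Hom(E_a,\Fr_*R)\le1.
\]
This contradicts $E_a^{(2)}\cong R\oplus R$.
\end{proof}

\begin{lemma}\label{lem:dominance}
Let $u\ge1$, and let $\tU$ be a direct sum of line bundles of the same degree on $Y$. Assume that each isomorphism class occurs at most $u$ times, and that some class occurs exactly once. Then, for general points $x_i$ and vectors $v_i$, the bundle
\[
\tW=\tU[x_1\pto v_1]\cdots[x_u\pto v_u]
\]
is a general bundle of its rank and degree. In particular, Lemma \ref{lem:general_elliptic} applies to it.
\end{lemma}

\begin{proof}
It suffices to show that the Kodaira--Spencer map of this family is surjective onto $H^1(\End\tW)$. Let $dw$ be a non-zero regular differential on $Y$. By Serre duality, we must show that an element $\phi\in H^0(\End\tW)$ annihilating the image is zero.

Let $\theta$ be any section of $\End\tU$ near $x_i$. Replacing $v_i$ by $(1+\epsilon\theta)v_i$ gives a first-order deformation of $\tW$. Up to sign, its class is the principal part at $x_i$ of $\theta$, viewed as a rational section of $\End\tW$. Therefore,
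\[
\Res_{x_i}\tr(\phi\theta)\,dw=0
\]
for all $\theta$. The trace pairing on $\End\tU$ is perfect, so $\phi$ is regular at $x_i$ as an endomorphism of $\tU$. Thus, $\phi$ is a global endomorphism of $\tU$, and it acts by a constant matrix on each isotypic summand. Because $\phi$ preserves $\tW$, every $v_i$ is an eigenvector.

Let $\lambda$ be the scalar by which $\phi$ acts on a summand of multiplicity one. Each $v_i$ has a non-zero component in this summand, so $\phi(v_i)=\lambda v_i$. The components of $v_1,\ldots,v_u$ span the multiplicity space of each isotypic summand, so $\phi=\lambda\cdot\mathrm{id}$.

Finally, the identity pairs with a deformation of $\tW$ through the induced deformation of $\det\tW=(\det\tU)(x_1+\cdots+x_u)$. Moving $x_1$ deforms this line bundle non-trivially to first order, so $\lambda=0$.
\end{proof}

\subsection{Nodal curves}

Let $X_0$ be obtained from $Y$ by gluing $g-1$ pairs of points $(p_k,q_k)$, and let $\nu\colon Y\to X_0$ be the normalization. Write $P_k=\cO_Y(p_k+q_k)$.

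\begin{lemma}\label{lem:TB}
Let $B$ be a line bundle of degree $2g$ on $X_0$, and write $\nu^*B=Q\otimes P_1\otimes\cdots\otimes P_{g-1}$. If the degree 2 line bundles $Q,P_1,\ldots,P_{g-1}$ are pairwise non-isomorphic, then
\[
\nu^*T_B\cong Q\oplus P_1\oplus\cdots\oplus P_{g-1}.
\]
\end{lemma}

\begin{proof}
Let $V_k\subset H^0(B)$ be the space of sections vanishing at the first $k$ nodes. The partial normalization at these nodes has arithmetic genus $g-k$, and $V_k$ is the space of all sections of a line bundle of degree $2(g-k)$ on it. Hence, $V_k$ has dimension $g-k+1$, and generates $\nu^*B\otimes(P_1\otimes\cdots\otimes P_k)^{-1}$ on $Y$. Let $M_k$ be the kernel of its evaluation map on $Y$. We have $M_0=\nu^*T_B^\vee$ and $M_{g-1}\cong Q^{-1}$, and the snake lemma gives
\[
0\to M_k\to M_{k-1}\to P_k^{-1}\to0.
\]
These sequences split, because there are no non-trivial extensions between distinct line bundles of the same degree on $Y$.
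\end{proof}

\begin{proposition}\label{prop:model_stable}
In Construction \ref{construction}, suppose that $u\ge b$. Then, $W_{b,c,u}^{(2)}$ is stable.
\end{proposition}

\begin{proof}
The data of Construction \ref{construction} make sense on $X_0$, with the points taken in the smooth locus, and they extend to a smoothing of $X_0$. It is therefore enough to find such data for which the resulting bundle $W_0^{(2)}$ satisfies the hypotheses of Lemma \ref{lem:nodal}. We first choose $\nu^*W_0$, then the nodes, and then the gluing.

Fix pairwise non-isomorphic line bundles $P_1,\ldots,P_{g-1},Q_1,\ldots,Q_b,\xi_1,\ldots,\xi_c$ of degree 2 on $Y$. Put
\[
\tU'=\bigoplus_{k=1}^{g-1}P_k^{\oplus b}\oplus\bigoplus_{i=1}^bQ_i\oplus\bigoplus_{j=2}^c\xi_j,
\qquad
\tU=\xi_1\oplus\tU'.
\]
Let $\tW$ be the modification of $\tU$ at $u$ general points $x_i$ toward general vectors $v_i$. Let $\tW'$ be the modification of $\tU'$ toward the projections of the $v_i$. Both components of each $v_i$ are non-zero, so $\xi_1$ and $\tU'$ are subbundles of $\tW$, and $\tW/\xi_1\cong\tW'$.

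Because $b\le u$, Lemma \ref{lem:dominance} applies to both $\tU$ and $\tU'$. Thus, with $n=bg+c$, the bundles
\[
\tU'^{(2)},\qquad\tW^{(2)},\qquad\tW'^{(2)}
\]
are semistable, of slopes
\[
4\ <\ 4+\frac{2u}{n}\ <\ 4+\frac{2u}{n-1}.
\]
Moreover, the set $\Sigma$ of proper, non-zero subbundles of $\tW^{(2)}$ of slope $4+\frac{2u}n$ is finite.

Let $S\in\Sigma$. By the first inequality, $S$ is not contained in $\tU'^{(2)}$. By the second, $\tW^{(2)}/S$ is not a quotient of $\tW'^{(2)}$, so $S$ does not contain $\xi_1^{(2)}$. Since $\Sigma$ is finite, a general point $p\in Y$ satisfies
\begin{equation}\label{eq:position}
S|_p\not\subset\tU'^{(2)}|_p\quad\text{and}\quad S|_p\not\supset\xi_1^{(2)}|_p\qquad\text{for all }S\in\Sigma.
\end{equation}

Now choose general divisors $p_k+q_k\in|P_k|$, and form $X_0$. In particular, \eqref{eq:position} holds at $p=p_1$. Choose line bundles $B_i$ on $X_0$ with $\nu^*B_i\cong Q_i\otimes P_1\otimes\cdots\otimes P_{g-1}$, and general divisors $y_j+z_j\in|\xi_j|$ for $j\ge2$. By Lemma \ref{lem:TB}, we may fix an isomorphism
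\[
\nu^*\Bigl(\bigoplus_{i=1}^bT_{B_i}\oplus\bigoplus_{j=2}^c\cO_{X_0}(y_j+z_j)\Bigr)\cong\tU'.
\]
Each general divisor $y_1+z_1\in|\xi_1|$ then gives a bundle $W_0$ on $X_0$ of the required form, with $\nu^*W_0=\tW$. Hypothesis (i) of Lemma \ref{lem:nodal} holds for $W_0^{(2)}$.

Fix bases of $\xi_1|_{p_1}$ and $\xi_1|_{q_1}$. With respect to the decomposition $\xi_1^{(2)}\oplus\tU'^{(2)}$, the gluing of $W_0^{(2)}$ at the first node has the form
\[
G_\gamma=\begin{pmatrix}\gamma^2&0\\0&\Theta\end{pmatrix}\colon\tW^{(2)}|_{p_1}\to\tW^{(2)}|_{q_1}.
\]
Here, $\Theta$ is independent of $y_1+z_1$, and $\gamma=s(q_1)/s(p_1)$, where $s\in H^0(\xi_1)$ is a section with divisor $y_1+z_1$. Because $\xi_1\not\cong P_1$, the pencil $|\xi_1|$ separates $p_1$ from $q_1$. Hence, $\gamma$ takes infinitely many values.

Suppose that $G_\gamma(S|_{p_1})=S|_{q_1}$ for some $S\in\Sigma$ and two distinct values of $\gamma$. Then, $S|_{p_1}$ is invariant under an automorphism that is the identity on $\tU'^{(2)}|_{p_1}$ and a scalar other than 1 on the line $\xi_1^{(2)}|_{p_1}$. It must then contain this line or lie in $\tU'^{(2)}|_{p_1}$, contrary to \eqref{eq:position}. Each $S\in\Sigma$ thus excludes at most one value of $\gamma$, and hypothesis (ii) holds for general $y_1+z_1$.
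\end{proof}

\section{Normal bundles in characteristic 2}\label{sec:proofs}

\subsection{Arbitrary genus}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We are in Situation \ref{situation}, and the inequality $d\ge2r+1-g$ says that $u\ge2$. By Proposition \ref{prop:model_stable}, the bundle $W_{2,c,u}^{(2)}$ is stable. It has the same rank and degree as $N_C(-1)$, so Proposition \ref{prop:specialization} shows that $N_C(-1)$ is stable.
\end{proof}

\subsection{Genus 2}

\begin{proof}[Proof of Theorem \ref{thm:genus2}]
If $d=2r-3$, then the slope \eqref{eq:slope} is an integer, and $(d,2,r)$ is not in the list \eqref{eq:five}. Thus, $N_C$ is semistable by \cite[Theorem 1.4]{lv}, and (a) follows from Corollary \ref{cor:false}. Part (c) is the case $g=2$ of Theorem \ref{thm:stable}.

It remains to prove (b). If $d=2r-2$ and $r\ge9$, then we are in Situation \ref{situation} with $u=1$. The line bundle $B_1\otimes\omega_X^{-1}$ is general of degree 2, so it is isomorphic to $\cO_X(y_0+z_0)$ for general points $y_0,z_0$. Multiplication by its section embeds $H^0(\omega_X)$ in $H^0(B_1)$. Taking kernels of the evaluation maps exhibits $\omega_X^{-1}$ as a subbundle of $T_{B_1}^\vee$, so we have
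\[
0\to\cO_X(y_0+z_0)\to T_{B_1}\to\omega_X\to0.
\]
Scale this extension class to zero, and specialize $v_1$ so that its component in $\omega_X$ vanishes. Then, $W_{2,c,1}^{(2)}$ specializes to
\[
\omega_X^{\otimes2}\oplus W_{1,c+1,1}^{(2)}.
\]
By Proposition \ref{prop:model_stable}, the second summand is stable. It has rank $r-2$ and slope $\mu'=4+\frac2{r-2}$, which exceeds the degree of the first summand. Every non-zero subbundle of the direct sum therefore has slope at most $\mu'$, with equality only in rank $r-2$. By Proposition \ref{prop:specialization}, the same is true of $N_C(-1)$.

Now, $N_C(-1)$ has degree $4r-2$. The kernel of \eqref{eq:map} has rank $r-2$ and degree at least
\[
(4r-2)-4=(r-2)\mu',
\]
with equality if and only if \eqref{eq:map} is surjective. By the previous paragraph, equality holds, and every subbundle of the kernel of smaller rank has slope less than $\mu'$. This proves (b).
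\end{proof}

\end{document}
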